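\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\arcosh}{arcosh}
\newcommand{\TG}{{\rm TG}}

\title{Convergence analysis of the multigrid K-cycle:\\ A sharp asymptotic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The K-cycle is a multigrid cycle in which every coarse-grid system is treated by $\mu$ steps of the flexible conjugate gradient method. It is widely used in aggregation-based multigrid because it needs no spectral information. If the two-grid condition numbers are bounded by $K$, the existing theory guarantees level-independent convergence for $\mu>K$, which is also the condition for the unaccelerated cycle, whereas the Chebyshev AMLI-cycle needs only $\mu>\sqrt{K}$. In this paper, we show that neither condition describes the K-cycle: for symmetric positive definite problems, the number of inner steps that is sufficient, and in the worst case necessary, is $(\frac18+o(1))\sqrt{K}\ln K$. The K-cycle tolerates some $K>\mu$ for every $\mu\geq2$, and for every $\mu\geq5$ it can stagnate on hierarchies where the AMLI-cycle of the same degree converges uniformly. As an application, we prove that the standard K-cycle ($\mu=2$) with plain aggregation and damped Jacobi smoothing solves the five-point Poisson problem at a level-independent rate and at linear cost.
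\end{abstract}

\section{Introduction}

Multigrid methods solve a large symmetric positive definite (SPD) system by combining a smoother with a correction from a coarser level; see, e.g.,~\cite{Trottenberg,Vassilevski}. For algebraic multigrid, often the only available information is a bound $K$ for the condition numbers of the two-grid methods at all levels. The cycle must then turn this bound into a multilevel one. The cycle with $\mu$ stationary coarse iterations does so if $K<\mu$; see~\cite{Notay2007} for the W-cycle. The algebraic multilevel iteration (AMLI) of Axelsson and Vassilevski~\cite{AV1989,AV1990}, which uses a Chebyshev polynomial of degree $\mu$, does so if $K<\mu^{2}$; see~\cite{NHH} for both statements in the present setting.

The \emph{K-cycle}, or \emph{nonlinear AMLI-cycle}~\cite{AV1994,Kraus,NV}, replaces the polynomial by $\mu$ steps of the flexible conjugate gradient (FCG) method~\cite{GolubYe,Notay2000}. It has no parameters to estimate, and it is the usual choice in aggregation-based multigrid~\cite{Notay2010}. In experiments its iteration counts are comparable to those of the AMLI-cycle~\cite{NHH}.

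The theory does not explain this behavior. Notay and Vassilevski~\cite{NV} proved uniform convergence for sufficiently large $\mu$. Hu, Vassilevski, and Xu~\cite{HVX} showed that the K-cycle obeys the convergence bounds of the unaccelerated cycle, which gives the condition $K<\mu$; for $\mu=2$, the two-grid convergence factor has to be less than $1/2$. To our knowledge, no weaker condition on $K$ has been established, and the guaranteed convergence rate of Napov and Notay~\cite{NapovNotay} is proved for the AMLI-cycle instead. The obstacle is that the K-cycle is a nonlinear preconditioner. Knyazev and Lashuk~\cite{KL} showed that FCG can be as slow as steepest descent if nothing is known about a variable preconditioner except a bound on its condition number. It has thus remained open whether the inner Krylov iterations provably accelerate the cycle and, if they do, whether they match the Chebyshev polynomials.

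In this paper, we answer the first question affirmatively and the second negatively. Let $K_{\mu}^{\ast}$ be the supremum of the two-grid bounds that guarantee uniform convergence of the K-cycle. We prove that
\begin{equation}\label{main}
K_{\mu}^{\ast}>\mu\quad(\mu\geq2),\qquad
K_{\mu}^{\ast}<\mu^{2}\quad(\mu\geq5),\qquad
K_{\mu}^{\ast}=\frac{16\mu^{2}}{\ln^{2}\mu}\bigg(1+O\Big(\frac{\ln\ln\mu}{\ln\mu}\Big)\bigg).
\end{equation}
Our analysis resembles the inexact two-grid framework of Xu and Zhang~\cite{XZ}, which refines~\cite{Notay2007} and which we use to bound the error of a single cycle. There, a multigrid cycle is compared with the \emph{exact} two-grid method through a spectral equivalence, and the multilevel analysis is reduced to a scalar fixed-point inequality. This requires a linear SPD coarse solver. We show that for a nonlinear solver a spectral equivalence still holds on the span of the FCG residuals. The matching counterexample is built from an error component that the coarsest conjugate gradient iteration leaves untouched and whose energy grows from level to level.

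Section~\ref{sec:pre} fixes the setting. Section~\ref{sec:conv} contains the convergence theory, and section~\ref{sec:sharp} shows that it is asymptotically sharp. Section~\ref{sec:app} treats the Poisson problem. Section~\ref{sec:con} summarizes the results and states what remains open.

\section{Preliminaries}\label{sec:pre}

This section recalls the two-grid facts that we need and defines the K-cycle. The following notation is used throughout.
\begin{itemize}
\item[--] $\lambda(\cdot)$ is the spectrum of a matrix; if it is positive, then $\kappa(\cdot)=\lambda_{\max}(\cdot)/\lambda_{\min}(\cdot)$.
\item[--] $X\preceq Y$ (resp., $X\prec Y$) means that $Y-X$ is symmetric positive semidefinite (resp., SPD).
\item[--] $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are Euclidean; $\langle\cdot,\cdot\rangle_{A}$ and $\|\cdot\|_{A}$ are induced by an SPD matrix $A$.
\item[--] $e_{0},e_{1},\ldots$ are the coordinate vectors, and $\otimes$ is the Kronecker product.
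\end{itemize}

\subsection{Two-grid methods}

Let $A\in\mathbb{R}^{n\times n}$ be SPD, let $M$ be a smoother with $M+M^{T}-A$ SPD, and let $P\in\mathbb{R}^{n\times n_{\rm c}}$ have rank $n_{\rm c}<n$. Set
\[
A_{\rm c}=P^{T}AP,\qquad \overline{M}=M(M+M^{T}-A)^{-1}M^{T},\qquad \overline{P}=(I-M^{-T}A)P,
\]
and $\varepsilon=\lambda_{\min}(\overline{M}^{-1}A)\in(0,1]$. A \emph{coarse solver} is any map $\mathcal{C}:\mathbb{R}^{n_{\rm c}}\to\mathbb{R}^{n_{\rm c}}$. It has \emph{accuracy} $\eta$ if
\[
\|v-\mathcal{C}[A_{\rm c}v]\|_{A_{\rm c}}\leq\eta\|v\|_{A_{\rm c}}\quad\forall\,v\in\mathbb{R}^{n_{\rm c}}.
\]
For a right-hand side $r$ and a zero initial guess, presmoothing with $M$, coarse-grid correction with $\mathcal{C}$, and postsmoothing with $M^{T}$ produce
\begin{equation}\label{ITG}
\mathcal{B}[r]=\overline{M}^{-1}r+\overline{P}\,\mathcal{C}\big[\overline{P}^{T}r\big].
\end{equation}
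The exact two-grid preconditioner is given by $B_{\TG}^{-1}=\overline{M}^{-1}+\overline{P}A_{\rm c}^{-1}\overline{P}^{T}$. With $K_{\TG}=\kappa(B_{\TG}^{-1}A)$, one has
\begin{equation}\label{equiv}
B_{\TG}^{-1}\preceq A^{-1}\preceq K_{\TG}B_{\TG}^{-1}\quad\text{and}\quad\|I-B_{\TG}^{-1}A\|_{A}=1-\frac{1}{K_{\TG}};
\end{equation}
see, e.g.,~\cite[section~2]{XZ}. If $\mathcal{C}$ is an SPD matrix with $\lambda_{\max}(\mathcal{C}A_{\rm c})\leq1$ and $\lambda_{\min}(\mathcal{C}A_{\rm c})=\alpha$, then $\mathcal{B}$ is linear and, by~\cite[Theorem~3.2(i)]{XZ},
\begin{equation}\label{XZbound}
\|I-\mathcal{B}A\|_{A}\leq1-\frac{\alpha}{K_{\TG}}-(1-\alpha)\varepsilon.
\end{equation}

\subsection{The K-cycle}

The (untruncated) FCG method for $Au=f$ with a preconditioner $\mathcal{B}$ starts from $x_{0}=0$. At step $i$ it forms
\[
r_{i}=f-Ax_{i}\quad\text{and}\quad z_{i}=\mathcal{B}[r_{i}],
\]
and takes as $x_{i+1}$ the $A$-orthogonal projection of $u$ onto $\Span\{z_{0},\ldots,z_{i}\}$. Thus
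\begin{equation}\label{orth}
\langle r_{j},z_{i}\rangle=0\quad\text{for } i<j.
\end{equation}
If $\mathcal{B}=I$, this is the conjugate gradient (CG) method, which satisfies the classical bound
\begin{equation}\label{CG}
\|u-x_{m}\|_{A}\leq\Phi_{m}(\kappa(A))\|u\|_{A},\qquad
\Phi_{m}(\kappa):=\frac{2\rho^{m}}{1+\rho^{2m}},\quad\rho=\frac{\sqrt{\kappa}-1}{\sqrt{\kappa}+1}.
\end{equation}
Note that $\Phi_{m}$ is increasing.

A \emph{hierarchy} consists of SPD matrices $A_{0},\ldots,A_{L}$ together with smoothers $M_{k}$ and prolongations $P_{k}$ as above, where $A_{k-1}=P_{k}^{T}A_{k}P_{k}$. We write $K_{\TG}^{(k)}$ and $\varepsilon_{k}$ for the two-grid quantities at level $k$. Given $\mu\geq2$ and a coarsest solver $\mathcal{C}_{0}$, the K-cycle is defined for $k=1,\ldots,L$ as follows:
\begin{itemize}
\item $\mathcal{B}_{k}$ is the map~\eqref{ITG} at level $k$ with the coarse solver $\mathcal{C}_{k-1}$;
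\item $\mathcal{C}_{k}[f]$ is the result of $\mu$ FCG steps for $A_{k}u=f$ with the preconditioner $\mathcal{B}_{k}$.
\end{itemize}
We call $K\geq1$ \emph{admissible} if there is an $\eta<1$ such that $\mathcal{C}_{L}$ has accuracy $\eta$ for every $L$ and every hierarchy with $\mathcal{C}_{0}=A_{0}^{-1}$ and $\max_{k}K_{\TG}^{(k)}\leq K$. The threshold $K_{\mu}^{\ast}$ is the supremum of the admissible $K$.

\section{Convergence of the K-cycle}\label{sec:conv}

In this section, we prove a Chebyshev-type estimate for FCG with an inexact two-grid preconditioner and then apply it recursively.

We begin with two lemmas. The first constructs a matrix for which CG has prescribed residual and error norms. Constructions of this kind are known~\cite{Meurant}; we include a proof of the version that we need.

\begin{lemma}\label{lem:J}
Let $R_{0},\ldots,R_{m-1}$ and $d_{0},\ldots,d_{m-1}$ be positive. Put $g_{i}=\sqrt{R_{i}}\,e_{i}\in\mathbb{R}^{m}$ for $i<m$, $g_{m}=0$, and
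\begin{equation}\label{J}
J=UD^{-1}U^{T},\qquad U=(g_{0}-g_{1},\ldots,g_{m-1}-g_{m}),\quad D=\diag(d_{0},\ldots,d_{m-1}).
\end{equation}
Then $J$ is SPD,
\begin{equation}\label{Jinv}
g_{i}^{T}J^{-1}g_{j}=\sum_{l\geq\max\{i,j\}}d_{l},
\end{equation}
and the CG residuals for $Jx=g_{0}$ are $g_{0},\ldots,g_{m}$.
\end{lemma}

\begin{proof}
The matrix $U$ is lower bidiagonal and nonsingular, so $J$ is SPD and $U^{T}J^{-1}U=D$. Since $g_{i}$ is the sum of the columns of $U$ with index at least $i$, we get~\eqref{Jinv}. As $J$ is irreducible and tridiagonal, the $i$-th Krylov space is $\mathcal{K}_{i}=\Span\{e_{0},\ldots,e_{i-1}\}$. Moreover, $D^{-1}U^{T}\mathcal{K}_{i}=\mathcal{K}_{i}$, so $J\mathcal{K}_{i}$ is spanned by the first $i$ columns of $U$. Hence $g_{0}-g_{i}\in J\mathcal{K}_{i}$ and $g_{i}\perp\mathcal{K}_{i}$. These two properties characterize the $i$-th CG residual.
\end{proof}

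The second lemma compares the inexact and exact two-grid preconditioners. This way of measuring a variable preconditioner is that of~\cite{GolubYe,Notay2000,NV}. As in~\eqref{XZbound}, the smoother damps the inexactness.

\begin{lemma}\label{lem:pert}
If $\mathcal{C}$ has accuracy $\eta$, then
\[
\big\|\mathcal{B}[r]-B_{\TG}^{-1}r\big\|_{B_{\TG}}\leq(1-\varepsilon)\eta\,\|r\|_{B_{\TG}^{-1}}\quad\forall\,r\in\mathbb{R}^{n}.
\]
\end{lemma}

\begin{proof}
From $\overline{M}^{-1}\succeq\varepsilon A^{-1}\succeq\varepsilon B_{\TG}^{-1}$, we get $\overline{P}A_{\rm c}^{-1}\overline{P}^{T}\preceq(1-\varepsilon)B_{\TG}^{-1}$. Thus $Q=B_{\TG}^{1/2}\overline{P}A_{\rm c}^{-1/2}$ satisfies $\|Q\|^{2}\leq1-\varepsilon$. With $y=\mathcal{C}[\overline{P}^{T}r]-A_{\rm c}^{-1}\overline{P}^{T}r$, the left-hand side equals
\[
\big\|QA_{\rm c}^{1/2}y\big\|\leq\eta\|Q\|\,\big\|A_{\rm c}^{-1/2}\overline{P}^{T}r\big\|=\eta\|Q\|\,\big\|Q^{T}B_{\TG}^{-1/2}r\big\|\leq\eta\|Q\|^{2}\|r\|_{B_{\TG}^{-1}}.\qedhere
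\]
\end{proof}

We can now state the basic estimate.

\begin{theorem}\label{thm:FCG}
Let $\mathcal{C}$ have accuracy $\eta<1$, let $m\geq1$, and put
\[
\hat{\eta}=(1-\varepsilon)\eta\quad\text{and}\quad\hat{\tau}=\sqrt{1-(1-\hat{\eta}^{2})^{m}}.
\]
Then FCG with the preconditioner~\eqref{ITG} satisfies
\begin{equation}\label{FCGbound}
\|u-x_{m}\|_{A}\leq\Phi_{m}\bigg(\frac{1+\hat{\tau}}{1-\hat{\tau}}\,K_{\TG}\bigg)\|u\|_{A}.
\end{equation}
\end{theorem}

\begin{proof}
Write $B=B_{\TG}$. We may assume that $r_{m}\neq0$, so that no earlier residual vanishes. Let
\[
R_{i}=\|r_{i}\|_{B^{-1}}^{2},\qquad V=\big(R_{0}^{-1/2}r_{0},\ldots,R_{m}^{-1/2}r_{m}\big),\qquad\Gamma=V^{T}B^{-1}V,\qquad G=V^{T}A^{-1}V.
\]

\textbf{Step 1: the determinant of $\Gamma$.} Let $i<m$ and $y\in\Span\{r_{i+1},\ldots,r_{m}\}$. By~\eqref{orth} and Lemma~\ref{lem:pert},
\[
|\langle y,r_{i}\rangle_{B^{-1}}|=|\langle y,B^{-1}r_{i}-z_{i}\rangle|\leq\hat{\eta}\,\|y\|_{B^{-1}}\|r_{i}\|_{B^{-1}}.
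\]
Hence the squared $B^{-1}$-distance from the $i$-th column of $V$ to the span of the later columns is at least $1-\hat{\eta}^{2}$. The Gram determinant is the product of these $m$ squared distances, because the last column has unit norm. Therefore
\[
\det\Gamma\geq(1-\hat{\eta}^{2})^{m}=1-\hat{\tau}^{2}>0.
\]
In particular, the residuals are linearly independent.

\textbf{Step 2: the condition number of $G$.} The eigenvalues $\gamma_{0}\leq\cdots\leq\gamma_{m}$ of $\Gamma$ have mean $1$. Replace $\gamma_{0}$ and $\gamma_{m}$ by their average and apply the arithmetic--geometric mean inequality (cf.~\cite{Merikoski}). This gives
\[
\det\Gamma\leq\frac{4\gamma_{0}\gamma_{m}}{(\gamma_{0}+\gamma_{m})^{2}}=1-\bigg(\frac{\kappa(\Gamma)-1}{\kappa(\Gamma)+1}\bigg)^{2},
\]
so $\kappa(\Gamma)\leq(1+\hat{\tau})/(1-\hat{\tau})$. By~\eqref{equiv}, we have $\Gamma\preceq G\preceq K_{\TG}\Gamma$, and hence
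\begin{equation}\label{kappaG}
\kappa(G)\leq\frac{1+\hat{\tau}}{1-\hat{\tau}}\,K_{\TG}.
\end{equation}

\textbf{Step 3: an equivalent CG process.} Let $E_{i}=\|u-x_{i}\|_{A}^{2}=r_{i}^{T}A^{-1}r_{i}$. For $i\leq j$, the vector $A^{-1}(r_{i}-r_{j})=x_{j}-x_{i}$ is orthogonal to $r_{j}$, so $r_{i}^{T}A^{-1}r_{j}=E_{j}$. Put $d_{m}=E_{m}$ and
\[
d_{i}=E_{i}-E_{i+1}=\|r_{i}-r_{i+1}\|_{A^{-1}}^{2}>0\quad(i<m).
\]
Let $J$ be the matrix~\eqref{J} of order $m+1$ with the data $R_{i}$ and $d_{i}$. By~\eqref{Jinv}, $J^{-1}=G$. By Lemma~\ref{lem:J}, the squared energy errors of CG for $Jx=g_{0}$ are $E_{0},\ldots,E_{m}$. Applying~\eqref{CG} to $J$ and using~\eqref{kappaG}, we obtain~\eqref{FCGbound}.
\end{proof}

\begin{remark}
If $\eta=0$, then~\eqref{FCGbound} is the usual bound for CG with the exact two-grid preconditioner. There is no conflict with~\cite{KL}, since here all applications of the preconditioner are close to one fixed matrix. The idea of identifying a perturbed CG process with an exact one for another matrix goes back to Greenbaum's analysis of rounding errors~\cite{Greenbaum}.
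\end{remark}

For $0<\eta<1$, define
\begin{equation}\label{Kmu}
\mathscr{K}_{\mu}(\eta):=\frac{1-\tau}{1+\tau}\coth^{2}\bigg(\frac{\arcosh(1/\eta)}{2\mu}\bigg),\qquad\tau=\sqrt{1-(1-\eta^{2})^{\mu}}.
\end{equation}
The multilevel result below does not require an exact coarsest solve.

\begin{theorem}\label{thm:K}
Suppose that $\mathcal{C}_{0}$ has accuracy $\eta\in(0,1)$ and that $K_{\TG}^{(k)}\leq\mathscr{K}_{\mu}(\eta)$ for all $k$. Then, for $k=1,\ldots,L$, the solver $\mathcal{C}_{k}$ has accuracy $\eta$, and a single K-cycle satisfies
\begin{equation}\label{onecycle}
\|u-\mathcal{B}_{k}[A_{k}u]\|_{A_{k}}\leq\bigg(1-\frac{1-\eta}{K_{\TG}^{(k)}}-\eta\varepsilon_{k}\bigg)\|u\|_{A_{k}}\quad\text{for all }u.
\end{equation}
\end{theorem}

\begin{proof}
Let $t=\arcosh(1/\eta)$ and assume that $\mathcal{C}_{k-1}$ has accuracy $\eta$. By Theorem~\ref{thm:FCG} with $m=\mu$, and because $\hat{\tau}\leq\tau$, the solver $\mathcal{C}_{k}$ has accuracy $\Phi_{\mu}\big(\coth^{2}\frac{t}{2\mu}\big)$. The corresponding $\rho$ in~\eqref{CG} is $e^{-t/\mu}$, so this number equals $1/\cosh t=\eta$. The first assertion follows by induction.

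For the second, drop the index $k$ and put $S=I-M^{-1}A$, $S^{\ast}=I-M^{-T}A$, and $\varPi=PA_{\rm c}^{-1}P^{T}A$. Here $S^{\ast}$ is the $A$-adjoint of $S$, and $\varPi$ is the $A$-orthogonal projection onto the range of $P$. We have
\[
u-\mathcal{B}[Au]=S^{\ast}\big((I-\varPi)Su+Py\big),
\]
where the error $y$ of the coarse solver satisfies $\|Py\|_{A}\leq\eta\|\varPi Su\|_{A}$. Let $E=S^{\ast}(I-(1-\eta)\varPi)S$. For every $w$, the Cauchy--Schwarz inequality gives
\begin{align*}
\langle u-\mathcal{B}[Au],w\rangle_{A}&\leq\|(I-\varPi)Su\|_{A}\|(I-\varPi)Sw\|_{A}+\eta\|\varPi Su\|_{A}\|\varPi Sw\|_{A}\\
&\leq\langle Eu,u\rangle_{A}^{1/2}\langle Ew,w\rangle_{A}^{1/2}\leq\|E\|_{A}\|u\|_{A}\|w\|_{A}.
\end{align*}
Since $E$ is the iteration matrix for the linear coarse solver $(1-\eta)A_{\rm c}^{-1}$, the estimate~\eqref{onecycle} follows from~\eqref{XZbound}.
\end{proof}

\begin{corollary}\label{cor:lower}
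We have $K_{\mu}^{\ast}>\mu$ for all $\mu\geq2$, and
\begin{equation}\label{lower}
K_{\mu}^{\ast}\geq\frac{\ln\mu-1}{\ln\mu+1}\cdot\frac{16\mu^{2}}{\ln^{2}(4\mu\ln^{2}\mu)}\quad\text{for }\mu\geq3.
\end{equation}
\end{corollary}

\begin{proof}
Since $\tau\leq\sqrt{\mu}\,\eta$, $\coth x>1/x$, and $\arcosh(1/\eta)<\ln(2/\eta)$,
\[
K_{\mu}^{\ast}\geq\mathscr{K}_{\mu}(\eta)\geq\frac{1-\sqrt{\mu}\,\eta}{1+\sqrt{\mu}\,\eta}\cdot\frac{16\mu^{2}}{\ln^{2}(4/\eta^{2})}.
\]
Choosing $\sqrt{\mu}\,\eta=1/\ln\mu$ gives~\eqref{lower}. Choosing $\sqrt{\mu}\,\eta=1/2$ gives $K_{\mu}^{\ast}/\mu\geq16\mu/(3\ln^{2}(16\mu))$, which is increasing in $\mu$ and exceeds $1$ at $\mu=3$. Finally,
\begin{equation}\label{K2}
K_{2}^{\ast}\geq\mathscr{K}_{2}(1/5)=\tfrac{9}{16}\big(2+\sqrt{3}\big)>2.09.
\end{equation}
\end{proof}

\begin{remark}
It is essential to treat the $\mu$ steps together. The steepest descent factor for a single step is $(\kappa_{1}-1)/(\kappa_{1}+1)$ with $\kappa_{1}=K(1+\eta)/(1-\eta)$. If $\eta=e^{-2\mu x}$, its $\mu$-th power is at most $\eta$ if and only if $K\leq\tanh(\mu x)/\tanh x$, and this quotient is always less than $\mu$. Table~\ref{tab} compares the two conditions.
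\end{remark}

\begin{table}[ht]
\centering
\caption{Two-grid bounds $K$ that guarantee uniform convergence of the K-cycle}\label{tab}
\smallskip
\begin{tabular}{lccccc}
\hline\hline
$\mu$ & 2 & 3 & 4 & 7 & 15\\
\hline
Existing~\cite{HVX} & $<2$ & $<3$ & $<4$ & $<7$ & $<15$\\
New: $\mathscr{K}_{\mu}(\eta)$, rounded down & 2.16 & 3.73 & 5.66 & 13.4 & 46.4\\
$\eta$ & $1/3$ & $1/4$ & $1/5$ & $1/8$ & $1/16$\\
\hline
\end{tabular}
\end{table}

\section{Sharpness of the convergence condition}\label{sec:sharp}

In this section, we construct hierarchies on which the K-cycle stagnates. They show that neither the logarithm nor the constant $16$ in~\eqref{lower} can be improved.

We first remove the smoothers and prolongations from the problem. A \emph{chain} is a sequence $H_{0},\ldots,H_{L}$ of SPD matrices of the same order. Fix $m\geq1$. Let $\mathcal{N}_{0}=H_{0}^{-1}$, and let $\mathcal{N}_{k}$ be FCG for $H_{k}$ with the preconditioner $\mathcal{N}_{k-1}$, run for $\mu$ steps if $k<L$ and for $m$ steps if $k=L$. We call the evaluation of $\mathcal{N}_{k}[f]$ \emph{regular} if the vectors $z_{i}$ are linearly independent within each FCG call that it involves.

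\begin{lemma}\label{lem:chain}
Let $\kappa(H_{k-1}^{-1}H_{k})<K$ for $k=1,\ldots,L$. Suppose that the evaluation of $\mathcal{N}_{L}[f]$ is regular and leaves a relative energy error greater than $\delta$. Then there are a hierarchy with $\mathcal{C}_{0}=A_{0}^{-1}$ and $\max_{k}K_{\TG}^{(k)}\leq K$, and a right-hand side, for which $m$ FCG steps with the preconditioner $\mathcal{B}_{L}$ leave a relative energy error greater than $\delta$.
\end{lemma}

\begin{proof}
Multiplying the $H_{k}$ by positive constants changes no residual, so we may assume that $K^{-1}H_{k-1}\prec H_{k}\prec H_{k-1}$. Let $A_{0}=H_{0}$ and $0<\omega<1$. Given $A_{k-1}=\diag(H_{k-1},Y)$, where $Y$ is absent for $k=1$, put $X=\diag(H_{k},K^{-1}Y)$ and $X'=A_{k-1}-X\succ0$, and define
\[
A_{k}=\begin{pmatrix}X&0\\0&X'\end{pmatrix},\qquad P_{k}=\begin{pmatrix}I\\I\end{pmatrix},\qquad M_{k}=\begin{pmatrix}\omega^{-1}X&0\\0&X'\end{pmatrix}.
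\]
Then $P_{k}^{T}A_{k}P_{k}=A_{k-1}$, the matrix $2M_{k}-A_{k}$ is SPD, and~\eqref{ITG} becomes
\begin{equation}\label{Bomega}
\mathcal{B}_{k}[(r,r')]=\Big(\omega(2-\omega)X^{-1}r+(1-\omega)\,\mathcal{C}_{k-1}[(1-\omega)r],\ (X')^{-1}r'\Big).
\end{equation}
Replacing $\mathcal{C}_{k-1}$ by $A_{k-1}^{-1}\succeq K^{-1}X^{-1}$ shows that $K_{\TG}^{(k)}\leq K$.

Formula~\eqref{Bomega} also makes sense for $\omega=0$. In that case, the computation for the right-hand side $(f,0)$ is the evaluation of $\mathcal{N}_{L}[f]$, padded with zeros. It consists of finitely many operations, and the projection onto a span depends continuously on a linearly independent spanning set. The result is therefore continuous at $\omega=0$, and any sufficiently small $\omega>0$ will do.
\end{proof}

Next, we show that CG can leave one eigencomponent exactly unchanged while almost removing all the others. Recall that the residual after $\mu$ CG steps for $Hx=f$ is $p(H)f$, where $p$ minimizes $\|p(H)f\|_{H^{-1}}$ subject to $\deg p\leq\mu$ and $p(0)=1$.

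\begin{lemma}\label{lem:hide}
Let $\mu\geq2$ and $c>4$, and let $\psi\in\mathbb{R}^{\mu}$ be a unit vector with no zero entry. There is a matrix $\Theta=\diag(\theta_{1},\ldots,\theta_{\mu})$ with distinct $\theta_{j}\in[1,c]$ that has the following property. For every small $t>0$, there is a $\lambda_{t}\in[1,c]$ such that the residual polynomial $p_{t}$ of $\mu$ CG steps for the matrix $\diag(\Theta,\lambda_{t})$ and the right-hand side $(\psi,t)$ satisfies
\[
p_{t}(\lambda_{t})=1\quad\text{and}\quad\lim_{t\to0}p_{t}(\Theta)=0.
\]
\end{lemma}

\begin{proof}
Consider the polynomial $(1-x)^{\mu}$ if $\mu$ is even, and $(1-x)^{\mu-1}(1-x/c)$ if $\mu$ is odd. Its value at $x=3$ exceeds $1$. Moving its roots slightly, we find distinct $\theta_{j}\in[1,c]$ such that $p(x)=\prod_{j}(1-x/\theta_{j})$ satisfies $p(3)>1$. For $\lambda\in[1,c]$, let $p_{t,\lambda}$ minimize
\[
\sum_{j=1}^{\mu}\frac{\psi_{j}^{2}}{\theta_{j}}\,q(\theta_{j})^{2}+\frac{t^{2}}{\lambda}\,q(\lambda)^{2}\quad\text{subject to }\deg q\leq\mu,\ q(0)=1.
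\]
The sum alone is a positive definite form on the polynomials of degree at most $\mu$ that vanish at $0$. Hence $p_{t,\lambda}$ is unique and continuous in $(t,\lambda)\in[0,1]\times[1,c]$, and $p_{0,\lambda}=p$. For small $t$, the function $\lambda\mapsto p_{t,\lambda}(\lambda)$ is less than $1$ at $\theta_{1}$ and greater than $1$ at $3$. It therefore equals $1$ at some $\lambda_{t}$. The limit follows from uniform continuity.
\end{proof}

We will also use the following instance of~\eqref{J}, which exists in every order. For $0<\rho<1$, take
\begin{equation}\label{geom}
R_{i}=\rho^{2i}\quad\text{and}\quad d_{i}=(1+\rho)^{2}\rho^{2i}.
\end{equation}
Then $J=(1+\rho)^{-2}(I-\rho N)(I-\rho N)^{T}$, where $N$ is the lower shift matrix. Consequently,
\begin{equation}\label{geomspec}
\bigg(\frac{1-\rho}{1+\rho}\bigg)^{2}I\preceq J\preceq I.
\end{equation}

\begin{theorem}\label{thm:stag}
Let $\mu\geq2$ and $K>4$. Suppose that a matrix $J$ of order $\mu$ and of the form~\eqref{J} satisfies
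\begin{equation}\label{crit}
K^{-1}I\prec J\preceq I\quad\text{and}\quad\sum_{i=0}^{\mu-1}d_{i}<K\min_{0\leq i<\mu}R_{i}.
\end{equation}
Then, for every $m\geq1$ and $\delta<1$, there are a hierarchy with $\mathcal{C}_{0}=A_{0}^{-1}$ and $\max_{k}K_{\TG}^{(k)}\leq K$, and a right-hand side, for which $m$ FCG steps preconditioned by the K-cycle leave a relative energy error greater than $\delta$. Moreover, $K_{\mu}^{\ast}<K$.
\end{theorem}

\begin{proof}
Choose $c\in(4,K)$ such that~\eqref{crit} holds with $c$ in place of $K$. Take $\psi$, $\Theta$, $\lambda_{t}$, and $p_{t}$ from Lemma~\ref{lem:hide}, and set
\[
\Theta_{t}=\Theta\big(I-p_{t}(\Theta)\big)^{-1}.
\]
For small $t$ this matrix is SPD, and it tends to $\Theta$ as $t\to0$. We construct a chain to which Lemma~\ref{lem:chain} applies.

\textbf{Step 1: the chain.} Let $L\geq3$ and $J_{2}=\cdots=J_{L-1}=J$. Let $J_{L}$ be a fixed matrix of order $m$ of the type~\eqref{geom} with $c^{-1}I\preceq J_{L}\preceq I$. Denote by $g_{i}^{(k)}$ the vectors that Lemma~\ref{lem:J} associates with $J_{k}$. On the space $Y=(\mathbb{R}^{\mu})^{\otimes(L-2)}\otimes\mathbb{R}^{m}$, define
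\[
G_{1}=I,\qquad G_{k}=J_{2}\otimes\cdots\otimes J_{k}\otimes I\otimes\cdots\otimes I\quad(2\leq k\leq L).
\]
The nonzero products $g_{i_{2}}^{(2)}\otimes\cdots\otimes g_{i_{L}}^{(L)}$ form an orthogonal basis $\mathcal{Y}_{1}$ of $Y$. For $k\geq2$, let $\mathcal{Y}_{k}$ consist of those with $i_{2}=\cdots=i_{k}=0$. Put $a=t\min_{y\in\mathcal{Y}_{1}}\|y\|$, and define a linear map $Z$ on $Y$ by
\[
Zy=\big(t^{2}-a^{2}/\|y\|^{2}\big)^{1/2}\,y\quad\text{for }y\in\mathcal{Y}_{1}.
\]
Then $\|Z\|\leq t$ and
\begin{equation}\label{pad}
\|Zy\|^{2}+a^{2}=t^{2}\|y\|^{2}\quad\forall\,y\in\mathcal{Y}_{1}.
\end{equation}
On $(\mathbb{R}^{\mu}\otimes Y)\oplus Y\oplus\mathbb{R}$, let $H_{0}=I$, $H_{1}=\diag(\Theta\otimes I,\lambda_{t}I,\lambda_{t})$, and, for $k\geq2$,
\[
H_{k}=W\diag\big(\Theta_{t}\otimes G_{k},\ \lambda_{t}I,\ \lambda_{t}c^{1-k}\big)W^{T},\qquad
W=\begin{pmatrix}I&0&0\\\psi^{T}\otimes Z&I&0\\0&0&1\end{pmatrix}.
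\]

\textbf{Step 2: the condition numbers.} We have $I\preceq H_{1}\preceq cI$, and $\lambda(H_{k-1}^{-1}H_{k})\subset[1/c,1]$ for $k\geq3$. The matrix $\widetilde{H}=\diag(\Theta\otimes G_{2},\lambda_{t}I,\lambda_{t}/c)$ satisfies $\lambda(H_{1}^{-1}\widetilde{H})\subset[1/c,1]$. Since $\|W-I\|\leq t$ and $\Theta_{t}\to\Theta$, we have $\|H_{2}-\widetilde{H}\|\to0$ as $t\to0$, uniformly in $L$. We can thus fix $t>0$, independently of $L$, such that $\kappa(H_{k-1}^{-1}H_{k})<K$ for all $k$.

\textbf{Step 3: the iterates.} For $x,y\in Y$, define
\[
F(y)=(\psi\otimes y,\ Zy,\ a)\quad\text{and}\quad X(x)=(\Theta_{t}^{-1}\psi\otimes x,\ 0,\ 0).
\]
Since $W^{T}X(x)=X(x)$ and $\|\psi\|=1$, we have, for $k\geq2$,
\begin{equation}\label{mirror}
F(y)-H_{k}X(x)=F(y-G_{k}x)\quad\text{and}\quad\langle F(y),X(x)\rangle=\beta\langle y,x\rangle,
\end{equation}
where $\beta=\psi^{T}\Theta_{t}^{-1}\psi>0$. We claim that, for $k=1,\ldots,L$,
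\begin{equation}\label{claim}
\mathcal{N}_{k}[F(y)]=X(G_{k}^{-1}y)\quad\forall\,y\in\mathcal{Y}_{k},
\end{equation}
and that these evaluations are regular.

The map $\mathcal{N}_{1}$ is CG for $H_{1}$. By~\eqref{pad}, the components of $F(y)$ in the eigenspaces of $H_{1}$ have the same norms as those of $\|y\|(\psi,t)$ in the eigenspaces of $\diag(\Theta,\lambda_{t})$. The residual polynomial is therefore $p_{t}$. Since $p_{t}(\lambda_{t})=1$,
\[
\mathcal{N}_{1}[F(y)]=H_{1}^{-1}\big(I-p_{t}(H_{1})\big)F(y)=X(y).
\]
The first $\mu$ residuals are orthogonal, and they are nonzero because at least $\mu$ distinct eigenvalues are present. So the evaluation is regular.

Let $k\geq2$, assume the claim for $k-1$, and write $y\in\mathcal{Y}_{k}$ as $y'\otimes g_{0}^{(k)}\otimes y''$, where $y'$ or $y''$ may be absent. Consider CG for $G_{k}x=y$ with the preconditioner $G_{k-1}^{-1}$. As $G_{k}G_{k-1}^{-1}=I\otimes J_{k}\otimes I$ and $G_{k-1}$ acts only on the factors of $y'$, this process reduces to CG for $J_{k}$ with the right-hand side $g_{0}^{(k)}$. By Lemma~\ref{lem:J}, its residuals are $y_{i}=y'\otimes g_{i}^{(k)}\otimes y''$. The last of them is zero, and the others are distinct elements of $\mathcal{Y}_{k-1}$. Let $\xi_{i}$ denote its iterates.

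We show by induction on $i$ that the FCG call defining $\mathcal{N}_{k}[F(y)]$ has the iterates $X(\xi_{i})$ and the residuals $F(y_{i})$. Suppose that this holds up to index $i$, where $y_{i}\neq0$. By~\eqref{claim} for $k-1$, the vectors $z_{j}=X(G_{k-1}^{-1}y_{j})$, $j\leq i$, are the search vectors, and they are linearly independent. Their span contains $X(\xi_{i+1})$. By~\eqref{mirror}, the residual of $X(\xi_{i+1})$ is $F(y_{i+1})$, and it is orthogonal to all these $z_{j}$. Hence $X(\xi_{i+1})$ is the next iterate. The last iterate is $X(G_{k}^{-1}y)$, which proves~\eqref{claim}.

\textbf{Step 4: the error.} Let $f=F(y)$, where $y$ is the only element of $\mathcal{Y}_{L}$. By~\eqref{mirror} and~\eqref{claim}, the final residual is $F(0)$. From $W^{-1}F(y)=(\psi\otimes y,0,a)$, we get
\[
\|F(0)\|_{H_{L}^{-1}}^{2}=\frac{a^{2}c^{L-1}}{\lambda_{t}}\quad\text{and}\quad\|f\|_{H_{L}^{-1}}^{2}=\beta\,y^{T}G_{L}^{-1}y+\frac{a^{2}c^{L-1}}{\lambda_{t}}.
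\]
Both $y^{T}G_{L}^{-1}y$ and $a^{2}/t^{2}$ are products over the tensor factors. By~\eqref{Jinv},
\[
\frac{\|f\|_{H_{L}^{-1}}^{2}}{\|F(0)\|_{H_{L}^{-1}}^{2}}=1+C\bigg(\frac{\sum_{i}d_{i}}{c\min_{i}R_{i}}\bigg)^{L-2},
\]
where $C$ does not depend on $L$. By the choice of $c$, this tends to $1$ as $L\to\infty$. Lemma~\ref{lem:chain} now gives the first assertion.

Taking $m=\mu$, we see that $K$ is not admissible. The hypotheses remain true when $K$ is decreased slightly, so $K_{\mu}^{\ast}<K$.
\end{proof}

It remains to choose $J$. Together with Corollary~\ref{cor:lower}, the next two results prove~\eqref{main}.

\begin{theorem}\label{thm:asym}
For $\mu\geq3$,
\begin{equation}\label{twosided}
\frac{\ln\mu-1}{\ln\mu+1}\cdot\frac{16\mu^{2}}{\ln^{2}(4\mu\ln^{2}\mu)}\leq K_{\mu}^{\ast}\leq\coth^{2}\bigg(\frac{\ln\mu-\ln\ln\mu}{4\mu}\bigg).
\end{equation}
In particular, $K_{\mu}^{\ast}\sim16\mu^{2}/\ln^{2}\mu$, and the least $\mu$ for which $K$ is admissible is
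\[
\Big(\frac{1}{8}+o(1)\Big)\sqrt{K}\,\ln K\quad\text{as }K\to\infty.
\]
\end{theorem}

\begin{proof}
The lower bound is~\eqref{lower}. Let $s=\ln\mu-\ln\ln\mu\in(0,\ln\mu)$, and use~\eqref{geom} with $\rho=e^{-s/(2\mu)}$. Put
\[
K_{0}=\bigg(\frac{1+\rho}{1-\rho}\bigg)^{2}=\coth^{2}\frac{s}{4\mu}.
\]
Then $\sqrt{K_{0}}>4\mu/s>4\mu/\ln\mu=4e^{s}$. Hence $K_{0}>4$ and
\[
\frac{\sum_{i}d_{i}}{\min_{i}R_{i}}<\frac{(1+\rho)^{2}}{(1-\rho^{2})\rho^{2\mu}}=\sqrt{K_{0}}\,e^{s}<K_{0}.
\]
By~\eqref{geomspec}, condition~\eqref{crit} holds for every $K>K_{0}$, which proves the upper bound.

Since $\coth^{2}x=x^{-2}+O(1)$, both sides of~\eqref{twosided} have the expansion stated in~\eqref{main}. Every $K_{\mu}^{\ast}$ is finite, because any $J\preceq I$ satisfies~\eqref{crit} for large $K$. The last assertion therefore follows by inverting $\sqrt{K}\sim4\mu/\ln\mu$.
\end{proof}

\begin{corollary}\label{cor:AMLI}
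For every $\mu\geq5$, we have $K_{\mu}^{\ast}<\mu^{2}$.
\end{corollary}

\begin{proof}
We verify~\eqref{crit} for $K=\mu^{2}$.

\textbf{Case 1: $\mu\geq7$.} Take $R_{i}=(\mu+i)^{-2}$ and
\[
d_{i}=\frac{4}{(\mu+i)(\mu+i+1)}\quad(i\leq\mu-2),\qquad d_{\mu-1}=\frac{4}{(2\mu-1)(4\mu-1)}.
\]
The sum telescopes, and
\[
\frac{\sum_{i}d_{i}}{\min_{i}R_{i}}=\frac{4(2\mu-1)^{3}}{\mu(4\mu-1)}<\frac{2(2\mu-1)^{2}}{\mu}<\mu^{2}.
\]
The tridiagonal matrix $4J$ has off-diagonal entries $-1$ and diagonal $(1+1/\mu,2,\ldots,2,3)$, so $J\preceq I$ by Gershgorin's theorem. Let $\vartheta=\arcsin(1/\mu)$, and note that $2<2\mu\vartheta<2.01$. The vector with entries $v_{i}=\sin((2\mu-1-2i)\vartheta)$ is positive. It satisfies $(Jv)_{i}=\mu^{-2}v_{i}$ for $i\geq1$, while
\begin{align*}
4\mu\big((Jv)_{0}-\mu^{-2}v_{0}\big)&=\sin(2\mu\vartheta)\cos\vartheta+(2\mu-1)\cos(2\mu\vartheta)\sin\vartheta\\
&>0.9\cdot0.98-2\cdot0.43>0.
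\end{align*}
By the Perron--Frobenius theorem, $\lambda_{\min}(J)$ has a positive eigenvector. Its inner product with $Jv-\mu^{-2}v$ is positive, so $\lambda_{\min}(J)>\mu^{-2}$.

\textbf{Case 2: $\mu=5,6$.} Take
\begin{align*}
\mu=5:&\quad R=(4,2,1,1,1),&&d=(8,6,4,4,2);\\
\mu=6:&\quad R=(4,2,2,1,1,1),&&d=(8,8,6,4,4,2).
\end{align*}
The sums of the $d_{i}$ are $24<25$ and $32<36$. The matrix $J$ has the same spectrum as $D^{-1}U^{T}U$. Here $U^{T}U$ is tridiagonal, with diagonal entries $R_{i}+R_{i+1}$ and off-diagonal entries $-R_{i+1}$, where $R_{\mu}=0$. In both cases $D-U^{T}U$ is diagonally dominant with positive diagonal, so $J\preceq I$. The pivots of Gaussian elimination for $\mu^{2}U^{T}U-D$ are, to two decimals,
\[
(142,\ 51.39,\ 33.84,\ 27.53,\ 0.30)\quad\text{and}\quad(208,\ 111.08,\ 55.33,\ 44.58,\ 38.93,\ 0.71).
\]
They are positive, so $J\succ\mu^{-2}I$.
\end{proof}

\begin{remark}
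The Chebyshev AMLI-cycle of degree $\mu$ has a level-independent condition number whenever $\max_{k}K_{\TG}^{(k)}\leq K<\mu^{2}$~\cite[section~4]{NHH}. For $\mu\geq5$ and $K_{\mu}^{\ast}<K<\mu^{2}$, it thus converges uniformly on a class of hierarchies where the K-cycle does not, although every FCG call minimizes the energy error over its search space.
\end{remark}

\section{An application to aggregation-based multigrid}\label{sec:app}

For $\mu=2$ the gain in Table~\ref{tab} is modest, but it brings the basic model problem of aggregation-based multigrid within reach. Let $A_{L}=T\otimes I+I\otimes T$, where $T={\rm tridiag}(-1,2,-1)$ has order $2^{L}$. This is the five-point Laplacian with Dirichlet boundary conditions. At every level, we use piecewise constant prolongation on $2\times2$ aggregates and the Jacobi smoother with the usual damping factor $4/5$, that is, $M_{k}=\frac54\diag(A_{k})$. Pairwise aggregation maps $T$ to the matrix $T$ of half the order and maps $I$ to $2I$. Hence every $A_{k}$ is a multiple of the five-point matrix on its own grid.

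The next lemma is proved by Fourier analysis; see~\cite{MuresanNotay} for earlier two-grid analysis of this kind.

\begin{lemma}\label{lem:Poisson}
For this hierarchy, $K_{\TG}^{(k)}\leq25/12$ for all $k$.
\end{lemma}

\begin{proof}
Scale $A=A_{k}$ so that $M=5I$. The two-grid convergence factor is the maximum of $\|(I-A/5)v\|_{A}^{2}/\|v\|_{A}^{2}$ over $v\neq0$ with $P^{T}Av=0$. By~\eqref{equiv}, we must show that it is at most $13/25$. With $r=Av$, this reads
\begin{equation}\label{goal}
r^{T}(12A^{-1}-10I+A)r\leq0\quad\text{whenever }P^{T}r=0.
\end{equation}

Extend grid functions by zero to $\mathbb{Z}^{2}$, and let $\hat{r}$ be the unitary Fourier transform of $r$. Put $\ell(\theta)=\sin^{2}(\theta_{1}/2)+\sin^{2}(\theta_{2}/2)$. Then $r^{T}Ar=\int4\ell|\hat{r}|^{2}$ and
\[
r^{T}A^{-1}r=\max_{x}\,(2r^{T}x-x^{T}Ax)\leq\int\frac{|\hat{r}|^{2}}{4\ell},
\]
where the integral is finite because $\hat{r}(0)=0$. So the left-hand side of~\eqref{goal} is at most $\int\varphi(\ell)|\hat{r}|^{2}$, with $\varphi(\ell)=(3-10\ell+4\ell^{2})/\ell$. Note that $\varphi<0$ on $(\ell_{\ast},2]$, where $\ell_{\ast}=(5-\sqrt{13})/4<0.35$.

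Group each nonzero $\theta\in[-\pi/2,\pi/2)^{2}$ with its shifts by $(\pi,0)$, $(0,\pi)$, and $(\pi,\pi)$, and index these four frequencies by $j=0,\ldots,3$. Let $a=\sin^{2}(\theta_{1}/2)$, $b=\sin^{2}(\theta_{2}/2)$, and $s=a+b$. The condition $P^{T}r=0$ gives a relation $\sum_{j}c_{j}\hat{r}_{j}=0$. With $w_{j}=|c_{j}|^{2}$, we have
\begin{align*}
(w_{0},\ldots,w_{3})&=\big((1-a)(1-b),\ a(1-b),\ (1-a)b,\ ab\big),\\
(\ell_{0},\ldots,\ell_{3})&=(s,\ 1-a+b,\ 1+a-b,\ 2-s).
\end{align*}
We show that $\sum_{j}\varphi(\ell_{j})|\hat{r}_{j}|^{2}\leq0$. Since $\ell_{j}\geq1/2$ for $j\geq1$, this is clear if $s\geq\ell_{\ast}$. Let $s<\ell_{\ast}$. By the Cauchy--Schwarz inequality applied to $c_{0}\hat{r}_{0}=-\sum_{j\geq1}c_{j}\hat{r}_{j}$, it suffices to prove
\begin{equation}\label{symbol}
\sum_{j=1}^{3}\frac{w_{j}}{|\varphi(\ell_{j})|}\leq\frac{w_{0}}{\varphi(s)}.
\end{equation}
We have $w_{0}\geq1-s$, $w_{1}\ell_{1}+w_{2}\ell_{2}=s-s^{2}+2ab\leq s-s^{2}/2$, and $w_{3}\ell_{3}\leq s^{2}/2$. Furthermore, $\ell_{j}|\varphi(\ell_{j})|\geq3-2s-4s^{2}$ for $j=1,2$, and $\ell_{3}|\varphi(\ell_{3})|=1+6s-4s^{2}\geq1$. Thus~\eqref{symbol} follows from
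\[
\frac{1-s/2}{3-2s-4s^{2}}+\frac{s}{2}\leq\frac{1-s}{3-10s+4s^{2}}.
\]
If $0.3<s<\ell_{\ast}$, the left-hand side is less than $1$ and the right-hand side is greater than $1$. If $s\leq0.3$, the number $(3+7s)/9$ lies between the two sides, because
\begin{align*}
(3-2s-4s^{2})(6+5s)-18(1-s/2)&=2s(3-10s)(2+s)\geq0,\\
9(1-s)-(3-10s+4s^{2})(3+7s)&=s^{2}(58-28s)\geq0.
\end{align*}
This proves~\eqref{goal}.
\end{proof}

\begin{theorem}\label{thm:Poisson}
For the above hierarchy, let $\mu=2$ and $\mathcal{C}_{0}=A_{0}^{-1}$. Then, for all $L\geq1$ and all $u$,
\[
\|u-\mathcal{C}_{L}[A_{L}u]\|_{A_{L}}\leq\tfrac15\|u\|_{A_{L}}\quad\text{and}\quad\|u-\mathcal{B}_{L}[A_{L}u]\|_{A_{L}}\leq0.616\,\|u\|_{A_{L}}.
\]
The cost of either map is proportional to the number of unknowns.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Poisson} and~\eqref{K2}, we have $K_{\TG}^{(k)}\leq25/12<\mathscr{K}_{2}(1/5)$. Theorem~\ref{thm:K} applies with $\eta=1/5$, and $1-\frac45\cdot\frac{12}{25}=0.616$. Level $k$ has $4^{k}$ unknowns and is visited $O(2^{L-k})$ times, so the total cost is $O(4^{L})$.
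\end{proof}

\begin{remark}
For $b=0$ and $a\to0$, the ratio of the two sides of~\eqref{symbol} tends to $1$. The Fourier two-grid factor is therefore exactly $13/25$, and the earlier requirement of a factor below $1/2$ is not met.
\end{remark}

\begin{remark}
Theorem~\ref{thm:asym} is relevant to aggressive coarsening. Suppose that aggregates of diameter $h$ (in grid points) give $K_{\TG}^{(k)}\leq Ch^{2}$ and reduce the work per level by a factor proportional to $h^{2}$, as is typical in two dimensions. Linear cost requires $\mu$ to be smaller than this factor. Depending on the constants, the condition $\mu>K$ may violate this for every $h$. The choice $\mu=O(h\ln h)$ satisfies it for all large $h$.
\end{remark}

\section{Conclusions}\label{sec:con}

By comparing inexact and exact two-grid methods for nonlinear coarse solvers, we have determined the leading term of the convergence threshold of the K-cycle. About $\frac18\sqrt{K}\ln K$ inner iterations are sufficient and, in the worst case, necessary. The K-cycle is thus provably accelerated, but it loses a logarithmic factor against the Chebyshev AMLI-cycle. The same theory yields the optimality of the standard K-cycle with plain aggregation for the two-dimensional Poisson problem.

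We have not determined the exact value of $K_{\mu}^{\ast}$ for a fixed $\mu$, nor whether $K_{\mu}^{\ast}<\mu^{2}$ also holds for $\mu=2,3,4$. In addition, the proof of Theorem~\ref{thm:FCG} uses full orthogonalization. For $\mu\geq3$, the threshold of the K-cycle with truncated FCG remains to be found.

\begin{thebibliography}{99}

\bibitem{AV1989} O.~Axelsson and P.~S. Vassilevski, \emph{Algebraic multilevel preconditioning methods. I}, Numer. Math., 56 (1989), pp.~157--177.

\bibitem{AV1990} O.~Axelsson and P.~S. Vassilevski, \emph{Algebraic multilevel preconditioning methods, II}, SIAM J. Numer. Anal., 27 (1990), pp.~1569--1590.

\bibitem{AV1994} O.~Axelsson and P.~S. Vassilevski, \emph{Variable-step multilevel preconditioning methods, I: Self-adjoint and positive definite elliptic problems}, Numer. Linear Algebra Appl., 1 (1994), pp.~75--101.

\bibitem{GolubYe} G.~H. Golub and Q.~Ye, \emph{Inexact preconditioned conjugate gradient method with inner-outer iteration}, SIAM J. Sci. Comput., 21 (1999), pp.~1305--1320.

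\bibitem{Greenbaum} A.~Greenbaum, \emph{Behavior of slightly perturbed Lanczos and conjugate-gradient recurrences}, Linear Algebra Appl., 113 (1989), pp.~7--63.

\bibitem{HVX} X.~Hu, P.~S. Vassilevski, and J.~Xu, \emph{Comparative convergence analysis of nonlinear AMLI-cycle multigrid}, SIAM J. Numer. Anal., 51 (2013), pp.~1349--1369.

\bibitem{KL} A.~V. Knyazev and I.~Lashuk, \emph{Steepest descent and conjugate gradient methods with variable preconditioning}, SIAM J. Matrix Anal. Appl., 29 (2007), pp.~1267--1280.

\bibitem{Kraus} J.~K. Kraus, \emph{An algebraic preconditioning method for M-matrices: Linear versus non-linear multilevel iteration}, Numer. Linear Algebra Appl., 9 (2002), pp.~599--618.

\bibitem{Merikoski} J.~K. Merikoski, U.~Urpala, A.~Virtanen, T.-Y. Tam, and F.~Uhlig, \emph{A best upper bound for the 2-norm condition number of a matrix}, Linear Algebra Appl., 254 (1997), pp.~355--365.

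\bibitem{Meurant} G.~Meurant, \emph{On prescribing the convergence behavior of the conjugate gradient algorithm}, Numer. Algorithms, 84 (2020), pp.~1353--1380.

\bibitem{MuresanNotay} A.~C. Muresan and Y.~Notay, \emph{Analysis of aggregation-based multigrid}, SIAM J. Sci. Comput., 30 (2008), pp.~1082--1103.

\bibitem{NapovNotay} A.~Napov and Y.~Notay, \emph{An algebraic multigrid method with guaranteed convergence rate}, SIAM J. Sci. Comput., 34 (2012), pp.~A1079--A1109.

\bibitem{NHH} C.~Niu, Y.~He, and X.~Hu, \emph{Rejuvenating AMLI-cycle: From Chebyshev polynomials to momentum acceleration}, arXiv:2006.16986.

\bibitem{Notay2000} Y.~Notay, \emph{Flexible conjugate gradients}, SIAM J. Sci. Comput., 22 (2000), pp.~1444--1460.

\bibitem{Notay2007} Y.~Notay, \emph{Convergence analysis of perturbed two-grid and multigrid methods}, SIAM J. Numer. Anal., 45 (2007), pp.~1035--1044.

\bibitem{Notay2010} Y.~Notay, \emph{An aggregation-based algebraic multigrid method}, Electron. Trans. Numer. Anal., 37 (2010), pp.~123--146.

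\bibitem{NV} Y.~Notay and P.~S. Vassilevski, \emph{Recursive Krylov-based multigrid cycles}, Numer. Linear Algebra Appl., 15 (2008), pp.~473--487.

\bibitem{Trottenberg} U.~Trottenberg, C.~W. Oosterlee, and A.~Sch\"uller, \emph{Multigrid}, Academic Press, 2001.

\bibitem{Vassilevski} P.~S. Vassilevski, \emph{Multilevel Block Factorization Preconditioners}, Springer, New York, 2008.

\bibitem{XZ} X.~Xu and C.-S. Zhang, \emph{Convergence analysis of inexact two-grid methods: A theoretical framework}, SIAM J. Numer. Anal., 60 (2022), pp.~133--156; arXiv:2007.12747.

\end{thebibliography}

\end{document}
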